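\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\efR}{{\mathfrak R}}
\newcommand{\efS}{{\mathfrak S}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\ad}{{\mathrm{ad}\,}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\End}{{\mathbf{end}\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Superselection presheaves, one local algebra at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vasselli's theorem that the Brunetti--Ruzzi superselection structure of a Haag--Kastler net, on a globally hyperbolic spacetime of dimension at least three, is the section category of a simple, symmetric tensor presheaf. Charges, tensor product and symmetry are constructed in the endomorphism category of a single local algebra, from causality and outer regularity alone. Compatibility with restriction is then automatic, and neither homotopy of paths nor the extension of charges to punctured spacetimes is needed. Haag duality serves only to show that the unit is simple.
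\end{abstract}

\tableofcontents

\section{Introduction.}

On a curved spacetime $M$, quantum charges are described by their transporters. These are unitary cocycles on the poset $\Delta$ of diamonds, with values in the observable net $\efR$. Building on \cite{Rob,GLRV01,Ruz05}, Brunetti and Ruzzi \cite{BR08} showed that they form a symmetric tensor $C^*$-category $Z^1(\efR)$, even when transport around loops is nontrivial. Vasselli \cite{Vas} proved that $Z^1(\efR)$ is the section category of a presheaf $\efS$ of symmetric tensor $C^*$-categories with simple units, and that the cocycles admitting conjugates are the sections of a subpresheaf $\efS^\bullet$. We reprove this result as Theorem \ref{thm.main}.

\smallskip

The proof in \cite{Vas} obtains the local structure from the global one. The charges are taken from \cite{BR08}, where they are constructed using homotopy invariance and causal punctures of $M$. The symmetry identities are checked by computations with paths. The symmetry operators are then placed in the correct local algebras by extending the charges to causal punctures and applying punctured Haag duality. Finally, the results on conjugates are quoted from \cite[\S 5.3]{BR08}.

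We know of no other proof of the theorem. The closest later work is \cite[Appendix A]{DRV20}, which replaces punctured by ordinary Haag duality in the global theory, but still uses homotopy invariance of transport in $M$. The constructions of tensor structures in \cite{CRV23} and \cite{BCS26} also use a form of Haag duality, and require the index set to be simply connected and filtered, respectively.

\smallskip

Our proof goes from local to global. It rests on one elementary fact: the causal complement of a diamond $a$ \emph{inside any slightly larger diamond} is connected. Hence a cocycle defined near $\ovl a$ determines an endomorphism of the local algebra $R_a$. Both tensor product and symmetry can be defined in $\End R_a$, the latter by separating two charges \emph{within} $a$. Every operator then lies in the right algebra by construction, and every formula commutes with restriction. Each symmetry identity follows from the interchange law in at most one displayed line.

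\smallskip

The algebraic tools are classical. Recovering charges from transporters is due to Roberts, and local categories of endomorphisms appear in \cite[\S 3.3]{GLRV01} and \cite[\S 27]{Rob}. To our knowledge, the use of outer regularity for localizing charges goes back to \cite{Ruz05}. Defining the symmetry by spacelike separation is the method of \cite{DHR71}. The two-index notation for cocycles is that of \cite{DRV20}. Lemma \ref{lem.unit} adapts \cite[Prop.~4.1]{Ruz05a}, and Lemma \ref{lem.sums} is standard; we include their proofs so as to quote nothing from superselection theory. We use only textbook causality theory and the general facts on conjugates stated in \S\ref{sec.cat}.

\section{Mathematical background.}

\subsection{Diamonds.}

Throughout, $M$ is a connected, globally hyperbolic spacetime of dimension $\geq 3$. We put $J(S):=J^+(S)\cup J^-(S)$, and $S\perp S'$ means $S\cap J(S')=\emptyset$. The set $J(S)$ is open if $S$ is open and closed if $S$ is compact. In particular, $S\perp S'$ implies $S\perp\ovl{S'}$ when $S$ is open.

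A \emph{diamond} is a relatively compact domain of dependence $D(B)$, where $B$ is an open coordinate ball of a smooth spacelike Cauchy surface and the corresponding closed ball lies in the chart \cite[\S 3.1]{BR08}. Diamonds are open, connected and causally convex, and they form a base $\Delta$ of $M$. For $U\subseteq M$ open,
\[
\Delta^U \ := \ \{ e\in\Delta : \ovl e\subset U\}
\]
is a base of $U$. For diamonds, $e<a$ means $e\in\Delta^a$.

\begin{rem}
\label{rem.const}
Let $f$ be a function on a base of a connected space, with $f(e)=f(o)$ whenever $e\subseteq o$. Then $f$ is constant. Indeed, $x\mapsto f(o)$ for $x\in o$ is a well-defined, locally constant function.
\end{rem}

The following lemma is proved in Appendix \ref{app}.

\begin{lem}
\label{lem.geo}
(i) If $U$ is open and $a\in\Delta^U$, then $a<c$ for some $c\in\Delta^U$.

(ii) If $a<c$, then $\{o<c : o\perp a\}$ is a base of a nonempty, connected open set.
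\end{lem}

By (i), any two diamonds $c,c'>a$ contain a third one $c''>a$.

\subsection{Tensor categories and presheaves.}
\label{sec.cat}

Tensor $C^*$-categories and tensor functors are strict. We write $(z,w)$ for the arrows from $z$ to $w$ and $\iota$ for the unit, which is \emph{simple} if $(\iota,\iota)=\bC 1$. A \emph{symmetry} is a family of unitaries $\eps(z,w)\in(z\otimes w,w\otimes z)$, natural in $z$ and $w$, such that
\begin{gather}
\eps(w,z)\,\eps(z,w)=1 \ , \qquad \eps(\iota,z)=1 \ , \label{eq.sym1}\\
\eps(z\otimes w,v)=(\eps(z,v)\otimes 1_w)(1_z\otimes\eps(w,v)) \ . \label{eq.sym2}
\end{gather}

\paragraph{Endomorphisms.}
The unital *-endomorphisms of a unital $C^*$-algebra $A$ form a tensor $C^*$-category $\End A$. Its arrows $x\in(\rho,\rho')$ are the $x\in A$ with $x\rho(\cdot)=\rho'(\cdot)x$. The product of objects is composition, and the product of $x\in(\rho,\rho')$ and $y\in(\sigma,\sigma')$ is
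\[
x\times y \ := \ x\rho(y) \ = \ \rho'(y)x \ \in(\rho\sigma,\rho'\sigma') \ .
\]
Composable arrows obey the \emph{interchange law} $(x'\times y')(x\times y)=x'x\times y'y$.

\paragraph{Conjugates.}
A \emph{solution} for an object $z$ consists of an object $\bar z$, called a \emph{conjugate}, and arrows $q\in(\iota,\bar z\otimes z)$, $\bar q\in(\iota,z\otimes\bar z)$ with
\begin{equation}
\label{eq.conj}
(\bar q^*\otimes 1_z)(1_z\otimes q)=1_z \ , \qquad
(q^*\otimes 1_{\bar z})(1_{\bar z}\otimes\bar q)=1_{\bar z} \ .
\end{equation}
A \emph{DR-category} is a symmetric tensor $C^*$-category with simple unit, direct sums and subobjects, in which every object has a conjugate.\footnote{Conjugates are defined by (\ref{eq.conj}), as in \cite[\S 3]{Vas}. No relation with the symmetry is imposed, so Fermi sectors are allowed.}

A solution is \emph{standard} if it is a direct sum of solutions for irreducible objects, each with $\|q\|=\|\bar q\|$. The following holds in any tensor $C^*$-category with simple unit, direct sums and subobjects (\cite[\S 2--3]{LR97}, \cite[\S 2.2]{NT13}).
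\begin{itemize}
\item[(C1)] The objects having conjugates are closed under conjugation, tensor products, direct sums and subobjects. Each has a standard solution. If $z$ is irreducible, then $(\iota,z\otimes\bar z)$ is one-dimensional.
\item[(C2)] A solution is standard if and only if $q^*(1\otimes t)q=\bar q^*(t\otimes 1)\bar q$ for all $t\in(z,z)$.
\item[(C3)] Two standard solutions for $z$ are related by a unique unitary $u\in(\bar z,\bar z')$ with $q'=(u\otimes 1)q$ and $\bar q'=(1\otimes u)\bar q$.
\end{itemize}

\paragraph{Presheaves.}
A \emph{symmetric tensor presheaf} consists of symmetric tensor $C^*$-categories $S_a$, $a\in\Delta$, and faithful symmetric tensor *-functors $r_{ac}:S_c\to S_a$, $a\subseteq c$, with $r_{ea}r_{ac}=r_{ec}$. It is \emph{simple} if every $S_a$ has a simple unit. Its \emph{section category} has as objects the families $\zeta^a\in S_a$ with $r_{ac}(\zeta^c)=\zeta^a$, and as arrows the analogous families of arrows; all operations are componentwise. A \emph{DR-presheaf} is one whose section category is a DR-category.

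\section{Presheaves of cocycles.}

\paragraph{Nets.}
A \emph{Haag--Kastler net} $\efR$ is an inclusion-preserving family of von Neumann algebras $R_a$, $a\in\Delta$, on a Hilbert space, subject to the axioms of \cite[\S 3]{Vas}:
\begin{enumerate}
\item \emph{Causality}: $R_a$ and $R_o$ commute if $a\perp o$.
\item \emph{Irreducibility}: $\bigcap_a R_a'=\bC1$.
\item \emph{Outer regularity}: $R_a=\bigcap_{c>a}R_c$.
\item \emph{Borchers property}: if $e<a$, each nonzero projection of $R_e$ is the range projection of an isometry of $R_a$.
\item \emph{Punctured Haag duality}: $R_a=\bigcap\{R_o' : o\perp a,\ \ovl o\perp\{x\}\}$ whenever $\ovl a\perp\{x\}$.
\end{enumerate}
In statements on direct sums and conjugates we make the usual tacit convention $R_a\neq\bC1$. The assertion on DR-categories presupposes it, since the existence of $\iota\oplus\iota$ puts two isometries with orthogonal ranges in every $R_a$.

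\paragraph{Cocycles.}
From now on $U\subseteq M$ is nonempty, open and connected. The objects of the category $Z(U)$ are the families of unitaries $z_{ae}\in R_a$, indexed by the inclusions $e\subseteq a$ in $\Delta^U$, such that
\[
z_{ca}\,z_{ae}=z_{ce} \ , \qquad e\subseteq a\subseteq c \ .
\]
An arrow $t\in(z,w)$ is a family $t_a\in R_a$, $a\in\Delta^U$, with $t_az_{ae}=w_{ae}t_e$. By Remark \ref{rem.const}, $\|t_a\|$ is independent of $a$. So $Z(U)$ is a $C^*$-category, and the restriction functors $Z(U)\to Z(V)$, $V\subseteq U$, are faithful.

In \cite{BR08,Vas} cocycles are written as functions of 1-simplices, that is, triples $b$ of diamonds $\partial_0b,\partial_1b\subseteq|b|$. The two descriptions are equivalent. One takes $z_{ae}$ to be the value on the 1-simplex from $e$ to $a$ with support $a$, and the simplicial cocycle identity gives
\begin{equation}
\label{eq.dict}
z(b)=z_{c,\partial_0b}^*\,z_{c,\partial_1b} \ , \qquad c\supseteq|b| \ .
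\end{equation}
Conversely, the right-hand side is independent of $c$, so it defines a simplicial cocycle. The arrows are the same in both descriptions. Thus $Z^1(\efR)=Z(M)$.

\subsection{Charges and tensor product.}

\begin{lem}
\label{lem.charge}
For each $z\in Z(U)$ there is a unique family of \emph{charges} $\rho_a\in\End R_a$, $a\in\Delta^U$, such that the endomorphisms $\rho^a_e:=\ad z_{ae}^*\circ\rho_a$, $e\subseteq a$, satisfy
\begin{equation}
\label{eq.loc}
\rho^a_e|_{R_e}=\rho_e \ , \qquad
\rho^a_e|_{R_o}=\id \quad\text{for } o\subseteq a,\ o\perp e \ .
\end{equation}
If $w$ has charges $\sigma_a$ and $t\in(z,w)$, then $t_a\in(\rho_a,\sigma_a)$.
\end{lem}

\begin{proof}
Choose $c\in\Delta^U$ with $c>a$, and $o<c$ with $o\perp a$. The relations (\ref{eq.loc}) for $c$ force
\begin{equation}
\label{eq.rho}
\rho_a \ = \ \ad(z_{ca}^*z_{co})|_{R_a} \ .
\end{equation}
This gives uniqueness, and we take (\ref{eq.rho}) as the definition. Shrinking $o$ multiplies $z_{co}$ on the right by a unitary of $R_o\subseteq R_a'$. So $\rho_a$ is independent of $o$, by Lemma \ref{lem.geo}(ii) and Remark \ref{rem.const}. It is also independent of $c$, because $z_{ca}^*z_{co}$ is unchanged when $c$ is enlarged and any two choices contain a third. Hence $\rho_a(R_a)\subseteq R_c$ for every choice of $c$. Lemma \ref{lem.geo}(i) and outer regularity give $\rho_a(R_a)\subseteq R_a$.

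Using the same pair $c,o$ for $a$ and for $e\subseteq a$ gives the first relation in (\ref{eq.loc}). For the second, let $e,o\subseteq a$, $e\perp o$ and $T\in R_o$. Computing $\rho_o$ with the pair $c,e$ gives $\rho_o(T)=\ad(z_{ao}^*z_{ae})(T)$. By the first relation $\rho_a(T)=\ad z_{ae}(T)$, that is, $\rho^a_e(T)=T$.

Finally, with $c,o$ as in (\ref{eq.rho}) we have $t_a=(w_{ca}^*w_{co})\,t_o\,(z_{ca}^*z_{co})^*$. Since $t_o$ commutes with $R_a$, this operator intertwines $\rho_a$ and $\sigma_a$.
\end{proof}

The charges of $z$ and $w$ will always be called $\rho$ and $\sigma$. For $e\subseteq a\subseteq c$ and $t\in(z,w)$, the lemma and the cocycle identity give
\begin{equation}
\label{eq.amb}
\rho^c_e|_{R_a}=\rho^a_e \ , \qquad
z_{ae}\in(\rho^c_e,\rho^c_a) \ , \qquad
t_e\in(\rho^c_e,\sigma^c_e) \ .
\end{equation}
So all data indexed by subdiamonds of $c$ are arrows of $\End R_c$, and their $\times$-products do not change when $c$ is enlarged.

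\begin{lem}
\label{lem.tensor}
$Z(U)$ is a tensor $C^*$-category, with unit $\iota_{ae}=1$, under
\begin{equation}
\label{eq.tensor}
(z\otimes w)_{ae}:=z_{ae}\times w_{ae} \ , \qquad (t\otimes s)_a:=t_a\times s_a \ .
\end{equation}
The charges of $z\otimes w$ are $\rho_a\sigma_a$, and $(\rho\sigma)^a_e=\rho^a_e\sigma^a_e$.
\end{lem}

\begin{proof}
By the interchange law, $z\otimes w$ is a cocycle and $t\otimes s$ is an arrow. The unitary $z_{ae}\times w_{ae}$ lies in $(\rho^a_e\sigma^a_e,\rho_a\sigma_a)$, and the relations (\ref{eq.loc}) are stable under composition. So uniqueness in Lemma \ref{lem.charge} identifies the charges. Each axiom of a tensor $C^*$-category now holds componentwise, because it holds in $\End R_a$.
\end{proof}

\subsection{Symmetry.}

Let $o\perp o'$ be diamonds in $a$. Suppose that $x\in R_o$ and $y\in R_{o'}$ are arrows of $\End R_a$ with sources $\rho^a_e$ and $\sigma^a_{e'}$, where $e\subseteq o$ and $e'\subseteq o'$. Then (\ref{eq.loc}) and causality give
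\begin{equation}
\label{eq.comm}
x\times y \ = \ xy \ = \ yx \ = \ y\times x \ .
\end{equation}

\begin{lem}
\label{lem.sym}
The unitary $\eps(z,w)_a\in R_a$ defined by
\begin{equation}
\label{eq.eps}
\eps(z,w)_a\,(z_{ao}\times w_{ao'}) \ = \ w_{ao'}\times z_{ao} \ , \qquad o,o'<a \ , \quad o\perp o' \ ,
\end{equation}
is independent of $o,o'$. These unitaries form a symmetry of $Z(U)$.
\end{lem}

\begin{proof}
Shrinking $o,o'$ to $e,e'$ multiplies the two sides of (\ref{eq.eps}) on the right by $z_{oe}\times w_{o'e'}$ and $w_{o'e'}\times z_{oe}$. These are equal by (\ref{eq.comm}), so $\eps(z,w)_a$ is unchanged. By Lemma \ref{lem.geo}(ii) and Remark \ref{rem.const}, it is independent of $o'$ for fixed $o$. By Remark \ref{rem.const} applied to $\Delta^a$, it is then independent of $o$.

For $a\subseteq c$, use the same $o,o'$ for both diamonds. Then
\[
\eps(z,w)_c\,(z\otimes w)_{ca}\,(z_{ao}\times w_{ao'})
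= w_{co'}\times z_{co}
= (w\otimes z)_{ca}\,\eps(z,w)_a\,(z_{ao}\times w_{ao'}) \ ,
\]
so $\eps(z,w)\in(z\otimes w,w\otimes z)$. By Lemma \ref{lem.charge}, (\ref{eq.eps}) is therefore an equality of arrows in $\End R_a$.

The relations (\ref{eq.sym1}) follow from (\ref{eq.eps}), the first by exchanging $o$ and $o'$. For naturality, let $t\in(z,z')$ and $s\in(w,w')$. Multiplied on the right by $z_{ao}\times w_{ao'}$, the operators $\eps(z',w')_a(t_a\times s_a)$ and $(s_a\times t_a)\eps(z,w)_a$ become
\[
(w'_{ao'}\times z'_{ao})(t_o\times s_{o'})
\qquad\text{and}\qquad
(w'_{ao'}\times z'_{ao})(s_{o'}\times t_o) \ ,
\]
which agree by (\ref{eq.comm}). Finally, the two factors on the right of (\ref{eq.sym2}) act by left multiplication as
\[
z_{ao}\times w_{ao}\times v_{ao'}
\ \longmapsto \ z_{ao}\times v_{ao'}\times w_{ao}
\ \longmapsto \ v_{ao'}\times z_{ao}\times w_{ao} \ ,
\]
and this is the defining property of $\eps(z\otimes w,v)_a$.
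\end{proof}

\begin{rem}
\label{rem.res}
By uniqueness, restricting $z$ to $V\subseteq U$ does not change $\rho_a$ for $a\in\Delta^V$. The formulas (\ref{eq.tensor}) and (\ref{eq.eps}) involve only subdiamonds of $a$. Hence $Z(U)\to Z(V)$ is a symmetric tensor functor.
\end{rem}

\subsection{The unit and conjugates.}

So far we have used only causality and outer regularity. The remaining axioms enter here.

\begin{lem}
\label{lem.unit}
The unit of $Z(U)$ is simple.
\end{lem}

\begin{proof}
By Remark \ref{rem.const}, an element of $(\iota,\iota)$ is a single operator $T$ lying in every $R_e$, $e\in\Delta^U$. Call $a\in\Delta$ \emph{good} if $T\in R_e$ for all $e\subseteq a$. The elements of $\Delta^U$ are good.

Let $a$ be good and $x\in a$. If $\omega\in\Delta$ and $\ovl\omega\perp\{x\}$, then some diamond in $a$ around $x$ is causally disjoint from $\omega$, so $T\in R_\omega'$. By punctured Haag duality, $T\in R_o$ for every $o\perp a$. Thus every $o\perp a$ is good.

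Two nested diamonds have a common causally disjoint diamond, so one is good if and only if the other is. By Remark \ref{rem.const} all diamonds are good. By causality $T$ commutes with every $R_a$, so it is a scalar.
\end{proof}

\begin{lem}
\label{lem.sums}
$Z(U)$ has subobjects and direct sums.
\end{lem}

\begin{proof}
Let $t\in(z,z)$ be a nonzero projection. For $e<a$ we have $t_a=z_{ae}t_ez_{ae}^*$, so the Borchers property gives isometries $v_a\in R_a$ with $v_av_a^*=t_a$. Then $w_{ae}:=v_a^*z_{ae}v_e$ is a cocycle, and $v\in(w,z)$ is an isometry with range $t$.

For direct sums, apply the Borchers property to a nontrivial projection of some $R_e$, $e<a$, and to its complement. This gives isometries $v_a,v'_a\in R_a$ with complementary ranges, and we set $(z\oplus w)_{ae}:=v_az_{ae}v_e^*+v'_aw_{ae}(v'_e)^*$.
\end{proof}

Hence (C1)--(C3) apply to every $Z(U)$. The next lemma is needed only to identify the sections of $\efS^\bullet$, a step left implicit in \cite{Vas}.

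\begin{lem}
\label{lem.conj}
Let $z\in Z(M)$. If $z|_c$ has a conjugate in $Z(c)$ for every $c\in\Delta$, then $z$ has a conjugate.
\end{lem}

\begin{proof}
We first show that restriction preserves standard solutions. It suffices to consider a standard solution for an irreducible object $w$. By (C1), $\eps(\bar w,w)q=\lambda\bar q$ with $|\lambda|=1$. This relation survives restriction, and by naturality of $\eps$ it implies the criterion (C2).

Now choose a standard solution $(y^c,q^c,\bar q^c)$ for each $z|_c$. Given $e<c,d$, restrict the solutions for $d$ and $c$ to a diamond $f$ with $e<f\subseteq c\cap d$. Let $u^{cd}_e\in R_e$ be the $e$-component of the unitary (C3) from the first to the second. By uniqueness it is independent of $f$, and $u^{cd}_eu^{dg}_e=u^{cg}_e$. Fix $\hat e>e$ for each $e$ and put $v^c_e:=u^{c\hat e}_e$. For $e\subseteq a<c$ define
\[
\bar z_{ae}:=(v^c_a)^*\,y^c_{ae}\,v^c_e \ , \qquad
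q_a:=(v^c_a)^*\,q^c_a \ , \qquad
\bar q_a:=\rho_a(v^c_a)^*\,\bar q^c_a \ .
\]
These operators are independent of $c$, because $v^c_e=u^{cd}_ev^d_e$ and $u^{cd}$ carries one solution to the other. On each $\Delta^c$ they form a solution, namely $(y^c,q^c,\bar q^c)$ transported by the unitary $(v^c)^*$. Every diamond belongs to some $\Delta^c$, so $(\bar z,q,\bar q)$ is a solution for $z$.
\end{proof}

\subsection{The main result.}

We recall the presheaves of \cite[\S 3.3]{Vas} in our notation. The objects of $S_a$ are the pairs
\[
z^a \ := \ \big(\, z|_a \, , \, \{\rho^a_e\}_{e<a} \,\big) \ , \qquad z\in Z^1(\efR) \ ,
\]
and its arrows are those of $Z(a)$ between the first entries. The tensor product is that of $Z(a)$ on first entries and arrows, and composition on second entries. The symmetry is that of $Z(a)$. The functor $r_{ac}$ restricts all indices to $\Delta^a$ and all endomorphisms to $R_a$. This defines $\efS=(S,r)$.

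Let $Z^{1,\bullet}(\efR)\subseteq Z^1(\efR)$ be the full subcategory of cocycles having a conjugate. The full subcategories $S^\bullet_a\subseteq S_a$ with objects $z^a$, $z\in Z^{1,\bullet}(\efR)$, define $\efS^\bullet$.

\paragraph{Agreement with the original formulas.}
In \cite{Vas} the endomorphism attached to $e<a$ is $\ad z(p)|_{R_a}$, where $p$ is a freely chosen path to $e$ from a diamond $o\perp a$, and $z(p)$ is the product of the values of $z$ along $p$. Take $c,o$ as in (\ref{eq.rho}) and let $p$ be the 1-simplex from $o$ to $e$ with support $c$. The result is $\rho^a_e$. Next, (\ref{eq.dict}) and the interchange law give
\[
(z\otimes w)(b) \ = \ z(b)\times w(b) \ = \ z(b)\,\rho^a_{\partial_1b}(w(b)) \ ,
\]
which is the product used there. Finally, for paths $p:e\to o$ and $p':e\to o'$ in $\Delta^a$ with $o\perp o'$, (\ref{eq.dict}) gives $z(p)=z_{ao}^*z_{ae}$ and $w(p')=w_{ao'}^*w_{ae}$. So the symmetry operator of \cite{Vas} is
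\[
(w(p')\times z(p))^*\,(z(p)\times w(p'))
\ = \ (w\otimes z)_{ae}^*\,\eps(z,w)_a\,(z\otimes w)_{ae}
\ = \ \eps(z,w)_e \ .
\]

\begin{thm}[Vasselli]
\label{thm.main}
For every Haag--Kastler net $\efR$ on the diamonds of a globally hyperbolic spacetime of dimension $\geq3$:
\begin{enumerate}
\item $\efS$ is a simple, symmetric tensor presheaf, and its section category is $Z^1(\efR)$;
\item $\efS^\bullet$ is a DR-presheaf, and its section category is $Z^{1,\bullet}(\efR)$.
\end{enumerate}
In both cases the identification is the isomorphism of symmetric tensor $C^*$-categories $z\mapsto\{z^a\}_a$, $t\mapsto\{t|_a\}_a$.
\end{thm}

\begin{proof}
\emph{Point 1.} By Lemma \ref{lem.tensor}, $z^a\otimes w^a=(z\otimes w)^a$. So $S_a$ inherits from $Z(a)$ the structure of a symmetric tensor $C^*$-category with simple unit. By (\ref{eq.amb}), $r_{ac}(z^c)=z^a$. By Remark \ref{rem.res}, the faithful functors $r_{ac}$ and the functor in the statement preserve tensor product and symmetry. It remains to show that the latter is bijective.

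Let $\{\zeta^c\}$ be a section. For $e\subseteq a$, read off $z_{ae}$ from the first entry of $\zeta^c$, for any $c>a$. The choice of $c$ is immaterial, since two choices contain a third. This gives the unique $z\in Z(M)$ whose restrictions are the first entries of the $\zeta^c$. Compatible families of arrows glue uniquely in the same way.

To compare second entries, fix $c>a$ and write $\zeta^c=w^c$ with $w\in Z(M)$. Then $w|_c=z|_c$. Since $a\in\Delta^c$, Remark \ref{rem.res} gives $\sigma^a_e=\rho^a_e$ for all $e<a$. Hence $\zeta^a=r_{ac}(w^c)=w^a=z^a$.

\emph{Point 2.} By Lemmas \ref{lem.unit} and \ref{lem.sums} and (C1), $Z^{1,\bullet}(\efR)$ is a DR-category. In particular it is closed under tensor products, so $\efS^\bullet$ is a symmetric tensor subpresheaf of $\efS$. Each $z\in Z^{1,\bullet}(\efR)$ gives a section of $\efS^\bullet$.

Conversely, by Point 1 a section of $\efS^\bullet$ has the form $\{z^c\}$ with $z\in Z(M)$. Each $z|_c$ is the restriction of some cocycle with a conjugate, so it has a conjugate in $Z(c)$. By Lemma \ref{lem.conj}, $z\in Z^{1,\bullet}(\efR)$. The arrows agree because all the subcategories involved are full.
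\end{proof}

\section{Conclusions.}

The proof separates the roles of the axioms. Causality and outer regularity give the symmetric tensor presheaf $\efS$ and identify its sections. Irreducibility and punctured Haag duality are used only in Lemma \ref{lem.unit}, the Borchers property only in Lemma \ref{lem.sums}, and the bound on the dimension only in Lemma \ref{lem.geo}(ii).

Moreover, Lemma \ref{lem.sym} applies to all cocycles on a connected open set, whether or not they extend to $M$. The possible failure of Haag duality for the restricted net, which leads \cite[\S 3.2--3.3]{Vas} to keep only restrictions of global cocycles, is therefore no obstacle to the symmetry.

\appendix

\section{Causal complements inside a diamond.}
\label{app}

\paragraph{The proof of Lemma \ref{lem.geo}.}
We use standard causality theory \cite[Ch.~14]{ON83}. Write $a=D(B_1)$, where $B_s$ is the open coordinate ball of radius $s$ in a spacelike Cauchy surface $\Sigma$. Let $K_s$ be the closed ball; both are defined for $s$ near $1$. Since $\Sigma$ is acausal,
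\[
D(S)=\{x : J(x)\cap\Sigma\subseteq S\} \quad\text{and}\quad J(D(S))=J(S) \ , \qquad S\subseteq\Sigma \ .
\]
The set $D(S)$ is open if $S$ is open in $\Sigma$, and closed if $S$ is closed. Moreover $D(K_s)=\ovl{D(B_s)}$: a timelike segment from $x\in D(K_s)\setminus\Sigma$ to $\Sigma$ lies in $D(B_s)$, except possibly for $x$. In particular $D(K_s)$ is connected.

\smallskip

(i) Choose an open $W\supset\ovl a$ with compact closure in $U$. As $s\downarrow1$, the closed sets $D(K_s)$ decrease to $D(K_1)=\ovl a$. So one of them misses the compact set $\partial W$ and, being connected, lies in $W$. Take $c:=D(B_s)$.

\smallskip

(ii) Put $K:=K_1\subset c$. The diamonds in question form a base of the open set $X:=c\setminus J(K)$. Let $\pi:M\to\Sigma$ be the projection along the integral curves of a timelike vector field. It is continuous and open \cite[Prop.~14.31]{ON83}. The sets $c$ and $M\setminus J^\pm(K)$ are causally convex, hence so is $X$, and the fibres of $\pi|_X$ are intervals.

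We claim that $\pi(X)=\pi(c)\setminus K$. An integral curve through $K$ lies in $J(K)$, which gives one inclusion. For the other, suppose that an integral curve $\gamma$ meets $c$ but misses both $K$ and $X$. The closed sets $J^\pm(K)$ intersect only in $K$, so the interval $\gamma\cap c$ lies in one of them, say $J^+(K)$. As $\gamma$ crosses $\Sigma$ outside $J^+(K)$, it has a first point in $J^+(K)$. This point is in $c$ by causal convexity. Since $c$ is open, it contains earlier points of $\gamma$, a contradiction.

The set $\pi(c)$ is a connected open neighbourhood of $K$ in $\Sigma$, so it contains a shell $B_s\setminus K$ with $s>1$. The shell is connected because $\dim\Sigma\geq2$, and a path in $\pi(c)$ crossing $K$ can be diverted through it. Thus $\pi(X)$ is nonempty and connected. Since $\pi|_X$ is an open map with connected fibres, $X$ is nonempty and connected too. \qed

\end{document}
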